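\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\cond}{\mathfrak{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\begin{document}
\title{Singular values of smooth modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular values of a modular function are algebraic numbers with small denominators, and they obey the reciprocity law of complex multiplication. The same is true for Shimura's nearly holomorphic functions. We prove the converse, assuming neither analyticity nor a differential equation. A $C^\infty$ function of at most exponential growth on a modular curve, whose values have these two properties at the CM points of a single imaginary quadratic field, is nearly holomorphic. If its values at all CM points are algebraic integers obeying reciprocity, it is holomorphic. We extend the first result to Siegel modular forms of every degree. The theorem becomes false if only finitely many derivatives are assumed, or if the denominators may grow faster than every power of the discriminant.
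\end{abstract}
\maketitle

\section{Introduction}

A positive definite integral binary quadratic form $Q$ determines a point $\alpha_Q$ of the upper half plane $\h$ by $Q(\alpha_Q,1)=0$. The values of a modular function at these CM points are called its singular values. Zagier \cite{Zagier} proved that the traces of the singular values of $j$, and their twists by genus characters, are Fourier coefficients of modular forms of half-integral weight and exponents of Borcherds products. Kim \cite{Kim} obtained the corresponding results for the Hauptmodul $j_p^*$ of each genus zero Fricke group $\Gamma_0(p)^*$ of prime level.

The arithmetic nature of such traces comes from two properties of the individual values (compare \cite{Kim} Proposition 4.1). Let $K\subset\C$ be an imaginary quadratic field and $F$ a function on the complex points of a modular curve over $K$. Let $P$ run over the points whose elliptic curve has complex multiplication by an order of $K$, and let $\cond(P)$ be the conductor of that order. The properties are:
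\begin{itemize}
\item[(R)] $F(P^\sigma)=F(P)^\sigma$ for all $P$ and all $\sigma\in\Aut(\C/K)$.
\item[(I)] There are positive integers $c,C$ such that $c\,\cond(P)^C F(P)$ is an algebraic integer for all $P$.
\end{itemize}

Holomorphy is not needed for (R) and (I). Put $E_2^*(\tau)=E_2(\tau)-3/(\pi y)$, where $\tau=x+iy$, and consider the functions
\begin{equation}\label{NH}
F=f_0+f_1E_2^*+\dots+f_r(E_2^*)^r ,
\end{equation}
where $f_i$ is a weakly holomorphic modular form of weight $-2i$ defined over $K$. They are the finite sums of Maass derivatives of such forms. Their singular values were studied by Masser \cite{Masser}, Shimura \cite{Sh75} and Katz \cite{Katz76}. Trace formulas for them are due to Zagier \cite{Zagier}, Duke and Jenkins \cite{DJ}, and Miller and Pixton \cite{MP}. Bruinier and Ono \cite{BO} expressed the partition function as a trace of this kind. The denominators were examined by Larson and Rolen \cite{LR} and, for Siegel modular forms, by Ichikawa \cite{Ichikawa}.

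One may ask whether the list ends here, or whether other functions, for instance Maass forms or infinite sums of them, have a theory of singular values. The results known to us in this direction start from a function which already satisfies a differential equation. Shimura \cite{Sh00} singles out the arithmetic functions among the nearly holomorphic ones by their CM values. Choi and Lim \cite{CL} prove transcendence results for harmonic weak Maass forms on Hecke orbits.

In this article we show that the differential equation is itself a consequence of the arithmetic. Our main result (Theorem \ref{MAIN}) is the following.
\begin{quote}
\emph{Let $F$ be a $C^\infty$ function on a modular curve which, together with its derivatives, grows at most exponentially at the cusps. Then $F$ satisfies \emph{(R)} and \emph{(I)} for a given field $K$ if and only if it has the form \eqref{NH}.}
\end{quote}
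It follows that the polynomials in $j_p^*$ are the only functions of this growth on $\Gamma_0(p)^*\backslash\h$ whose singular values are all integral and obey reciprocity (Corollary \ref{HAUPT}). In \S 5 we deduce that a smooth Siegel modular form of any degree with arithmetic CM values is nearly holomorphic (Theorem \ref{SIEGEL}). In \S 6 we show that $C^\infty$ cannot be replaced by $C^r$ for any finite $r$, and that the power in (I) cannot be replaced by any function which grows faster than all powers (Theorem \ref{SHARP}).

The proof has three steps. We multiply $F$ by a power of $\eta^{12}$ and show that (R) and (I) place the product in a Hecke-stable group which is discrete for a Sobolev norm. Independently, Rankin--Selberg theory shows that the $m$-th Hecke translate of a smooth form lies extremely close to the span of the earlier translates. By Minkowski's theorem the two facts are compatible only if the form is a finite sum of Laplace eigenfunctions. Finally, this conclusion also holds after multiplication by $\Delta$, and that forces near holomorphy.

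The statement is modelled on P\'olya's theorem on integer valued entire functions \cite{Polya}, and the use of small determinants is in the tradition of Pisot's rationality criteria \cite{Pisot}. The almost orthogonality of Hecke eigenvalues is proved by the method of Duke and Kowalski \cite{DK}. The construction in \S 6 adapts St\"ackel's method of successive interpolation \cite{Stackel}.

\section{Preliminaries}

\subsection{Modular curves}
Let $\Gamma=SL_2(\Z)$. By a \emph{modular curve over $K$} we mean a smooth connected affine curve $Y$ over $K$ with a finite morphism $j:Y\to\mathbb{A}^1_K$, such that $Y(\C)$ is a disjoint union of quotients $\Gamma_i\backslash\h$ with $\Gamma_i$ of finite index in $\Gamma$, on which $j$ is the usual invariant. We do not require $Y$ to be geometrically connected.

The maps $z:\h\to Y(\C)$, $\tau\mapsto\Gamma_i\delta\tau$ ($\delta\in\Gamma$), will be called the \emph{sheets} of $Y$. There are $\deg j$ of them, they are permuted by $\Gamma$, and $\sum_z[z(\tau)]$ is the divisor $j^*[j(\tau)]$.

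\begin{Def}
A function $F:Y(\C)\to\C$ is \emph{tame} if there is a constant $c$ such that, for each sheet $z$, the function $F\circ z$ is $C^\infty$ on $\h$ and each of its partial derivatives of order $\ge0$ is $O(e^{cy})$ for $y\ge 1/2$. The implied constants may depend on the derivative. We call $F$ \emph{arithmetic} if it satisfies (R) and (I).
\end{Def}

In level one, (R) says that $F(\tau')=F(\tau)^\sigma$ whenever $\tau,\tau'\in\h\cap K$ and $j(\tau')=j(\tau)^\sigma$.

\subsection{Nearly holomorphic functions}
A modular form is \emph{weakly holomorphic} if it is holomorphic on $\h$ and meromorphic at the cusps. Unlike \cite{Kim}, we reserve the words \emph{nearly holomorphic} for Shimura's notion, a polynomial in $1/y$ with holomorphic coefficients.

The operator $L=2iy^2\,\partial/\partial\bar\tau$ lowers weights by $2$, commutes with multiplication by holomorphic functions, and sends $1/y$ to $1$. Hence a smooth function is nearly holomorphic exactly when a power of $L$ kills it. It is then in a unique way a polynomial in $E_2^*$ with holomorphic coefficients. A weakly holomorphic form $f$ of weight $-2i$ on $Y$ is \emph{defined over $K$} if $f\cdot(E_6/E_4)^i\in K(Y)$.

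Let $E$ be a complex elliptic curve with a differential $\omega$ whose period lattice is $\Omega(\Z+\Z\tau)$. For a level one form $\phi$ of weight $w$ we write $\phi(E,\omega)=(2\pi i/\Omega)^w\phi(\tau)$. A CM elliptic curve has a Weierstrass equation with unit discriminant over the ring $\bar\Z$ of algebraic integers. We call the differential of such an equation a \emph{N\'eron differential}; for it $\Delta(E,\omega)$ is a unit. The following lemma rests on Katz's description of $E_2^*$.

\begin{lem}\label{Etwo}
Let $E$ have complex multiplication by the order of discriminant $-d$, and let $\omega$ be a N\'eron differential.
\par\noindent
\emph{(i)} $E_2^*(E^\sigma,\omega^\sigma)=E_2^*(E,\omega)^\sigma$ for $\sigma\in\Aut(\C)$, and $\sqrt d\,E_2^*(E,\omega)\in\bar\Z$.
\par\noindent
\emph{(ii)} Let $v$ be a valuation of $\bar\Q$ with $v(p)=1$ for a prime $p\ge5$. Suppose that $E$ has an endomorphism $\alpha$ with $\alpha^2=-p$, whose reduction at $v$ is the Frobenius endomorphism of a curve over $\mathbb{F}_p$. Then $v(E_2^*(E,\omega))=-1/2$.
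\end{lem}

\begin{proof}
Let $X$ be the first Weierstrass coordinate and $b_2\in\bar\Z$ the usual invariant of the equation, so that $\wp=X+b_2/12$. The classes $\omega$ and $\omega'=X\omega$ form a basis of $H^1_{dR}(E/\bar\Z)$. The line $H^{0,1}$ is spanned by $\omega'+s\omega$, where $12s=b_2-E_2^*(E,\omega)$ (\cite{Katz76} Chapter I). An endomorphism $\alpha\notin\Z$ acts by
$$\omega\mapsto\alpha\omega,\qquad \omega'\mapsto\bar\alpha\omega'+b\omega\qquad(b\in\bar\Z),$$
and it acts on $H^{0,1}$ by $\bar\alpha$. Therefore $s=b/(\bar\alpha-\alpha)$. This formula is compatible with automorphisms of $\C$, and we can choose $\alpha$ with $\alpha-\bar\alpha=\sqrt{-d}$. This proves (i).

Frobenius acts with rank one on the first de Rham cohomology of an elliptic curve over $\mathbb{F}_p$ \cite{Oda}. In (ii) we have $v(\alpha)=v(\bar\alpha)=1/2$, so this forces $v(b)=0$. Hence $v(s)=-1/2$.
\end{proof}

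\subsection{Hecke operators}
The form $\eta^{12}$ has weight $6$ and a character $\nu:\Gamma\to\{\pm1\}$ which is trivial on $\Gamma(2)$ and has $\nu\sm1&1\\0&1\esm=-1$. For odd $m\ge1$ let
$$\mathcal M_m=\left\{\sm a&b\\0&d\esm \;\middle|\; a,d>0,\ ad=m,\ b \text{ even},\ 0\le b<2d\right\}.$$
These matrices represent the left $\Gamma$-orbits of integral matrices of determinant $m$, and they are congruent to $1$ modulo $2$. Thus for $\gamma\in\mathcal M_m$ and $\delta\in\Gamma$ we have $\gamma\delta=\delta'\gamma'$ with $\gamma'\in\mathcal M_m$, $\delta'\in\Gamma$ and $\nu(\delta')=\nu(\delta)$. It follows that
$$(T_m\Psi)(\tau)=m^{-1/2}\sum_{\gamma\in\mathcal M_m}(a/d)^{w/2}\,\Psi(\gamma\tau)$$
preserves the functions of even weight $w$ and character $\nu$. Put $u_\gamma(\tau)=a^6\eta^{12}(\gamma\tau)/\eta^{12}(\tau)$. If $F$ is $\Gamma$-invariant and $k$ is odd, then
\begin{equation}\label{twist}
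T_m(F\eta^{12k})=m^{-3k-1/2}\,\eta^{12k}\sum_{\gamma\in\mathcal M_m}u_\gamma^k\cdot(F\circ\gamma).
\end{equation}

\begin{lem}\label{units}
Let $\tau,\tau'$ be CM points and $\sigma\in\Aut(\C)$ with $j(\tau')=j(\tau)^\sigma$. The numbers $u_\gamma(\tau)$ are algebraic integers, and there is a permutation $\gamma\mapsto\gamma'$ of $\mathcal M_m$ such that
$$j(\gamma\tau)^\sigma=j(\gamma'\tau'),\qquad u_\gamma(\tau)^\sigma=u_{\gamma'}(\tau').$$
\end{lem}

\begin{proof}
The group $\Gamma$ permutes the pairs $(j\circ\gamma,u_\gamma)$. Their expansions in fractional powers of $q=e^{2\pi i\tau}$ have coefficients in $\Z[e^{2\pi i/m}]$, because $b$ is even, and Galois conjugation permutes these expansions. So the product
$$\prod_{\gamma\in\mathcal M_m}\bigl(X_1-j(\gamma\tau)-u_\gamma(\tau)X_2\bigr)$$
is a polynomial in $X_1,X_2$ and $j(\tau)$ with coefficients in $\Z$. Its homogeneous part of top degree in $X_1,X_2$ gives the first assertion. Unique factorization gives the second.
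\end{proof}

The following notation is used in \S\S 3 and 4.
\begin{itemize}
\item $G=SL_2(\R)$, \ $n(x)=\sm1&x\\0&1\esm$, \ $a(y)=\sm y^{1/2}&0\\0&y^{-1/2}\esm$.
\item $\tilde\Psi(g)=(ci+d)^{-w}\Psi(gi)$ for $g=\sm *&*\\c&d\esm\in G$, where $w$ is the weight of $\Psi$. Thus $|\tilde\Psi(g)|=y^{w/2}|\Psi(\tau)|$ if $gi=\tau$.
\item $\|\Psi\|_A=\max_D\sup_G|D\tilde\Psi|$, where $D$ runs over the monomials of degree at most $A$ in a fixed basis of left invariant vector fields.
\item $\mathcal S_w$: the space of smooth functions of even weight $w>0$ and character $\nu$ with $\|\Psi\|_A<\infty$ for all $A$. It is stable under the $T_m$.
\end{itemize}

\section{Discrete Hecke modules}

A function of weight $w$ and character $\nu$ changes sign under $\tau\mapsto\tau+1$, so it has no constant term. The corresponding $L^2$-space therefore consists of cuspidal functions. The substitution $\tau\mapsto2\tau$ embeds it in the cuspidal space of $\Gamma_0(4)$, and turns the $T_m$ into the usual Hecke operators. We recall some standard facts (\cite{Bump}, \cite{IK} Chapters 5, 14, 15).

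There is an orthonormal basis of cusp forms $\varphi_i$ with Laplace eigenvalues $\frac14+t_i^2$ and with $T_m\varphi_i=\lambda_i(m)\varphi_i$ for all odd $m$. The number of $i$ with $|t_i|\le T$ is $O(T^2)$ for $T\ge1$. The $\lambda_i(m)$ are real, and trivially $|\lambda_i(m)|\le2m$. Each $\varphi_i$ belongs to a cuspidal automorphic representation $\pi$ of $GL_2$ over $\Q$ with trivial central character and conductor dividing $4$. The representation determines $t_i^2$ and the numbers $\lambda_\pi(m)=\lambda_i(m)$.

For two such representations, the series
\begin{equation}\label{RS}
\sum_{n,\,e\ \mathrm{odd}}\lambda_\pi(n)\lambda_{\pi'}(n)\,(ne^2)^{-s}
\end{equation}
is the Rankin--Selberg $L$-function without its Euler factor at $2$. If $\pi\ne\pi'$, it is entire and of polynomial growth in vertical strips. It is $O(1)$ on $\operatorname{Re}s=4$. So, when both spectral parameters are at most $T$ in absolute value, the functional equation and Stirling's formula bound it by $O((T+|s|)^{14})$ on $\operatorname{Re}s=-3$.

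We use the Hilbert norms
$$N_s(\Psi)=\Bigl(\sum_i(1+|t_i|)^{2s}\,|\langle\Psi,\varphi_i\rangle|^2\Bigr)^{1/2},$$
all of which are finite on $\mathcal S_w$.

\begin{lem}\label{sobolev}
For each $A$ there is an $s$ such that, for all $\Psi\in\mathcal S_w$ and $\tau\in\h$,
$$y^{w/2}|\Psi(\tau)|\ll y^{-A}\|\Psi\|_A\qquad\text{and}\qquad\|\Psi\|_A\ll N_s(\Psi).$$
\end{lem}

\begin{proof}
Let $f$ be $\tilde\Psi$ or one of its left invariant derivatives, and let $g=n(x)a(y)\theta$ with $\theta\in SO(2)$. As a function of $x$, the $A$-th difference of $f$ with step $1$ equals $(-2)^Af$. Moreover $y\,\partial/\partial x$ is the left invariant vector field $X_\theta=\theta^{-1}\sm0&1\\0&0\esm\theta$. Hence
\begin{equation}\label{decay}
|f(g)|\le y^{-A}\sup_{x'}|X_\theta^Af(n(x')a(y)\theta)| ,
\end{equation}
which gives the first estimate.

Let $S_r(f)$ be the sum of the norms in $L^2(\Gamma(2)\backslash G)$ of the derivatives of $f$ of order at most $r$. For $y\ge1/2$, the unit ball around $g$ maps to $\Gamma(2)\backslash G$ with fibres of size $O(y)$. So Sobolev's lemma gives $|f(g)|\ll y^{1/2}S_2(f)$. We apply this to $X_\theta f$ and use \eqref{decay} with $A=1$ to obtain $\sup|f|\ll S_3(f)$. Thus $\|\Psi\|_A\ll S_{A+3}(\tilde\Psi)$. Since $\tilde\Psi$ has a fixed weight, the elliptic estimate for unitary representations \cite{Nelson} bounds $S_{A+3}(\tilde\Psi)$ by the $L^2$-norms of finitely many powers of the Laplacian applied to $\Psi$.
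\end{proof}

The next lemma says that the Hecke translates of any smooth form nearly satisfy a linear recurrence.

\begin{lem}\label{recurrence}
Let $\Psi\in\mathcal S_w$ and $s,B>0$. For odd $m$, the $N_s$-distance from $T_m\Psi$ to the real span of $\{T_n\Psi\mid n<m,\ n\text{ odd}\}$ is $O(m^{-B})$. The implied constant depends on $\Psi$, $s$ and $B$.
\end{lem}

\begin{proof}
We may assume that $m$ is large. Put $T=m^{1/6}$, and let $\Pi$ be the set of distinct representations attached to the $\varphi_i$ with $|t_i|\le T$. Then $|\Pi|\ll T^2$. Fix a smooth function $W$ with compact support in $(0,1)$, with $0\le W\le1$, and with $W=1$ on $[\frac14,\frac34]$. For odd $n$ put
$$w_n=\sum_{e\ \mathrm{odd}}W(ne^2/m),\qquad \boldsymbol\lambda(n)=(\lambda_\pi(n))_{\pi\in\Pi}\in\R^{\Pi}.$$
We have $0\le w_n\le\sqrt m$, $w_1\ge1$, and $w_n=0$ for $n\ge m$.

Consider the symmetric matrix $\mathbf M=\sum_nw_n\boldsymbol\lambda(n)\boldsymbol\lambda(n)^t$. Its diagonal entries are at least $w_1\ge1$. By Mellin inversion, an off-diagonal entry is the integral of \eqref{RS} against $m^s$ times the Mellin transform of $W$. That transform is entire and decays rapidly in vertical strips. Moving the contour to $\operatorname{Re}s=-3$, we see that the entry is $O(T^{14}m^{-3})=O(T^{-4})$. Since $|\Pi|\ll T^2$, all eigenvalues of $\mathbf M$ are at least $1/2$.

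Now let $x_n=w_n\,\boldsymbol\lambda(n)^t\mathbf M^{-1}\boldsymbol\lambda(m)$. These real numbers satisfy
$$\sum_{n<m}x_n\boldsymbol\lambda(n)=\boldsymbol\lambda(m),\qquad |x_n|\ll m^{1/2}\,|\Pi|\,m^2\ll m^3 .$$
So the operator $T_m-\sum_{n<m}x_nT_n$ kills every $\varphi_i$ with $|t_i|\le T$, and its other eigenvalues are $O(m^5)$. For any $s'>0$ we conclude that
$$N_s\Bigl(T_m\Psi-\sum_{n<m}x_nT_n\Psi\Bigr)\ll m^{5-s'/6}N_{s+s'}(\Psi).\qedhere$$
\end{proof}

Since $\mathbf M$ is invertible for all large $m$, the proof also shows that the sequences $(\lambda_\pi(n))_{n\ \mathrm{odd}}$ of distinct representations are linearly independent.

\begin{thm}\label{finite}
Let $\Lambda$ be an additive subgroup of $\mathcal S_w$. Suppose that there are $A$ and $b$ such that
\par\noindent
\emph{(i)} $m^bT_m\Lambda\subset\Lambda$ for every odd $m$;
\par\noindent
\emph{(ii)} $\inf\{\|\Psi\|_A\mid 0\ne\Psi\in\Lambda\}>0$.
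\par\noindent
Then every element of $\Lambda$ is a finite linear combination of the $\varphi_i$.
\end{thm}

\begin{proof}
By Lemma \ref{sobolev}, some norm $N_s$ is bounded below by a positive constant on $\Lambda\setminus\{0\}$. We regard $(\mathcal S_w,N_s)$ as a real inner product space. Let $\Psi\in\Lambda$ and $v_m=m^bT_m\Psi\in\Lambda$. By Lemma \ref{recurrence} there is a constant $c$ such that each $v_m$ lies within $c/m$ of the real span of the earlier ones.

Let $m_1<m_2<\cdots$ be the indices $m$ for which $v_m$ is not in that span, and suppose that there are infinitely many. The vectors $v_{m_1},\dots,v_{m_r}$ generate a lattice of rank $r$ inside $\Lambda$. Its covolume is the product of the successive distances, so it is at most
$$\prod_{i=1}^r\frac{c}{m_i}\le\frac{c^r}{r!}.$$
By Minkowski's theorem it contains a nonzero vector of length at most $c\sqrt r\,(r!)^{-1/r}$. This tends to $0$ as $r\to\infty$, which is a contradiction.

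Hence the $T_m\Psi$ span a space of finite dimension, and the matrix $(\lambda_i(m)\langle\Psi,\varphi_i\rangle)_{m,i}$ has finite rank. By the linear independence noted above, the $\varphi_i$ with $\langle\Psi,\varphi_i\rangle\ne0$ belong to finitely many representations. They have finitely many Laplace eigenvalues, so they are finite in number.
\end{proof}

\section{Smooth functions with algebraic singular values}

Fix a positive integer $C$ and an odd positive integer $k$. Let $\Lambda(k,C)$ be the set of elements $F\eta^{12k}$ of $\mathcal S_{6k}$ for which the $\Gamma$-invariant function $F$ satisfies (R), and $\cond(\tau)^CF(\tau)\in\bar\Z$ for all $\tau\in\h\cap K$. This is an additive group. We put $\kappa=C+3k$.

\begin{prop}\label{gap}
The group $\Lambda(k,C)$ satisfies the hypotheses of Theorem \ref{finite} with $b=\kappa+\frac12$ and $A=5\kappa+1$.
\end{prop}

\begin{proof}
(i) Let $\Psi=F\eta^{12k}\in\Lambda(k,C)$. By \eqref{twist},
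$$m^{b}T_m\Psi=\eta^{12k}\sum_{\gamma\in\mathcal M_m}\beta_\gamma,\qquad \beta_\gamma(\tau)=m^Cu_\gamma(\tau)^kF(\gamma\tau).$$
Let $\tau\in\h\cap K$. If an order $\mathcal O$ preserves a lattice, then $\Z+m\mathcal O$ preserves each sublattice of index $m$. So $\cond(\gamma\tau)$ divides $m\,\cond(\tau)$, and $\cond(\tau)^C\beta_\gamma(\tau)\in\bar\Z$ by Lemma \ref{units}. For $\sigma\in\Aut(\C/K)$, the same lemma and (R) give
\begin{equation}\label{conj}
\beta_\gamma(\tau)^\sigma=\beta_{\gamma'}(\tau')
\end{equation}
in the notation of the lemma. Summing over $\gamma$, we obtain $m^bT_m\Psi\in\Lambda(k,C)$.

(ii) Suppose that $\Psi\ne0$ and $\|\Psi\|_A\le1$, and put $\delta=\|\Psi\|_0$. It suffices to show that $\delta$ cannot be too small. All constants below depend only on $K$, $k$ and $C$.

We first find many zeros of $\Psi$. Fix representatives for the finitely many $\Gamma$-classes of points of $\h\cap K$ of conductor $1$, and let $\tau_0=x_0+iy_0$ be one of them. At each representative $\tau'$ we have
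$$|\beta_{\gamma}(\tau')|=m^{\kappa}\,\frac{(\operatorname{Im}\gamma\tau')^{3k}\,|\Psi(\gamma\tau')|}{(\operatorname{Im}\tau')^{3k}\,|\eta(\tau')|^{12k}}\ll m^\kappa\delta\qquad(\gamma\in\mathcal M_m).$$
By \eqref{conj}, this bounds all conjugates over $K$ of the algebraic integer $\beta_\gamma(\tau_0)$. Its norm to $K$ is either $0$ or of absolute value at least $1$. So there is a constant $c_1>0$ such that
\begin{equation}\label{zeros}
\Psi(\gamma\tau_0)=0\qquad\text{for all }\gamma\in\mathcal M_m\text{ and all odd }m\le c_1\delta^{-1/\kappa}.
\end{equation}

Next choose $\tau=x+iy$ in the standard fundamental domain with $y^{3k}|\Psi(\tau)|\ge\delta/2$. Lemma \ref{sobolev} gives $y\ll\delta^{-1/A}$. Take an odd positive integer $d\asymp\delta^{-2/A}$, an odd positive integer $a$ with $|a-dy/y_0|\le1$, and an even integer $b_1$ with $|ax_0+b_1-dx|\le1$. The point $\tau_1=x_1+iy_1=(a\tau_0+b_1)/d$ satisfies $|\tau_1-\tau|\ll1/d$, and
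$$ad\ll d^2y\ll\delta^{-5/A}.$$
Since $5/A<1/\kappa$ and $\Psi$ has period $2$, \eqref{zeros} shows that $\Psi(\tau_1)=0$ if $\delta$ is small enough.

Finally we use the Landau--Kolmogorov inequality
$$\sup|f'|\ll(\sup|f|)^{1-1/A}(\sup|f^{(A)}|)^{1/A}$$
for functions on $\R$. Applied to $\tilde\Psi$ along the cosets of one-parameter subgroups, it gives $\|\Psi\|_1\ll\delta^{1-1/A}$. The elements $n(x)a(y)$ and $n(x_1)a(y_1)$ differ on the right by $n((x_1-x)/y)\,a(y_1/y)$, which is within $O(1/d)$ of the identity. Therefore
$$\delta/2\le|\tilde\Psi(n(x)a(y))-\tilde\Psi(n(x_1)a(y_1))|\ll d^{-1}\delta^{1-1/A}\ll\delta^{1+1/A}.$$
This is impossible for small $\delta$.
\end{proof}

It remains to exclude Maass forms. For this we use the fact that arithmetic forms can be multiplied by $\Delta$.

\begin{prop}\label{lower}
Let $\Psi\in\mathcal S_w$. Suppose that $\Psi$ and $\Delta\Psi$ are both finite sums of cuspidal Laplace eigenfunctions, of weights $w$ and $w'=w+12$ respectively. Then $L^{w'/2}\Psi=0$.
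\end{prop}

\begin{proof}
Let $a_n(y)$ and $b_n(y)$ be the coefficients of $e^{2\pi inx}$ in $\Psi$ and $\Delta\Psi$, where $n\in\frac12+\Z$. For $n<0$, the $n$-th coefficient of a cusp form of weight $w$ and eigenvalue $\frac14+t^2$ is a multiple of $y^{-w/2}W_{-w/2,it}(4\pi|n|y)$. The Whittaker function has the asymptotic expansion
\begin{equation}\label{whit}
W_{\mu,it}(u)\sim u^\mu e^{-u/2}\sum_{r\ge0}\frac{(-1)^r}{r!\,u^r}\prod_{h=0}^{r-1}\bigl((h+\tfrac12-\mu)^2+t^2\bigr)\qquad(u\to\infty).
\end{equation}
Fix a large $y_1$. Each of the finitely many eigenfunctions in $\Psi$ is bounded on the line $y=y_1$. So the leading term of \eqref{whit} gives
$$a_n(y)\ll e^{-2\pi|n|(y-y_1)}\qquad\text{uniformly for }n<0,\ y\ge y_1 .$$
Write $\Delta=\sum_{l\ge1}c(l)q^l$. For fixed $n<0$ we get
$$b_n(y)=\sum_{l\ge1}c(l)e^{-2\pi ly}a_{n-l}(y)\ll e^{-2\pi(|n|+1)y}.$$

On the other hand, $y^{w'/2}b_n(y)=\sum_t\rho_tW_{-w'/2,it}(4\pi|n|y)$, with one term for each of the distinct eigenvalues $\frac14+t^2$ occurring in $\Delta\Psi$. By the last estimate, all terms in the asymptotic expansion of this sum vanish. The product in \eqref{whit} is a monic polynomial of degree $r$ in $t^2$. Hence $\sum_t\rho_tt^{2r}=0$ for all $r\ge0$, and every $\rho_t$ is zero. Thus each Laplace eigencomponent of $\Delta\Psi$ has only positive frequencies $n$.

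The operator $L^{w'/2}$ maps such a component to a Maass cusp form of weight $0$ and character $\nu$ with only positive frequencies. We claim that every form of this kind is zero. Those with a given eigenvalue form a finite dimensional space, which is stable under the $T_m$. If it were nonzero, it would contain a common eigenform $\psi\neq0$. By Atkin--Lehner theory, $\psi(2\tau)$ is a linear combination of functions $\psi_0(e\tau)$, $e\mid4$, for a single Maass newform $\psi_0$. A newform is even or odd under $\tau\mapsto-\bar\tau$, and so $\psi$ is even or odd as well. Then $\psi$ has negative frequencies, a contradiction.

Therefore $\Delta\cdot L^{w'/2}\Psi=L^{w'/2}(\Delta\Psi)=0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{MAIN}
Let $K$ be an imaginary quadratic field, $Y$ a modular curve over $K$, and $F$ a tame function on $Y(\C)$. Then $F$ satisfies \emph{(R)} and \emph{(I)} if and only if
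$$F=\sum_{i=0}^rf_i\,(E_2^*)^i$$
for some $r\ge0$ and weakly holomorphic modular forms $f_i$ of weight $-2i$ on $Y$, defined over $K$.
\end{thm}

\begin{proof}
Put $\xi=E_2^*E_4/E_6$. By Lemma \ref{Etwo}, $\xi$ satisfies (R) at the points with $j\ne0,1728$.

Suppose that $F$ has the stated form. Then $F=\sum h_i\xi^i$ with $h_i\in K(Y)$, which gives (R) where $j\ne0,1728$. At the remaining points $E_2^*$ vanishes, so $F$ agrees there with $f_0\in K[Y]$. For (I) we write
$$\bigl(f_i(E_2^*)^i\bigr)^6=(f_i^6\Delta^i)\cdot\bigl((E_2^*)^6/\Delta\bigr)^i .$$
The first factor lies in $K[Y]$, so a positive integer multiple of it is integral over $\Z[j]$. At a point of discriminant $-d$, the second factor lies in $d^{-3i}\,\bar\Z$ by Lemma \ref{Etwo}.

Conversely, let $F$ be tame and arithmetic. After multiplying it by an integer, we may take $c=1$ in (I). Assume first that $Y$ is the $j$-line. All derivatives of $\eta^{12k}$ are $O(e^{-\pi ky})$, so $F\eta^{12k}\in\Lambda(k,C)$ for all large odd $k$. By Proposition \ref{gap} and Theorem \ref{finite}, both $\Psi=F\eta^{12k}$ and $\Delta\Psi=F\eta^{12(k+2)}$ are finite sums of cuspidal eigenfunctions. Proposition \ref{lower} then gives $L^{3k+6}F=0$.

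For general $Y$, choose a basis $g_1,\dots,g_n$ of $K(Y)$ over $K(j)$ whose elements are integral over $\Z[j]$. Put
\begin{equation}\label{traces}
F_l(\tau)=\sum_z g_l(z(\tau))\,F(z(\tau))\qquad(1\le l\le n),
\end{equation}
where $z$ runs over the $n$ sheets. Each $F_l$ is $\Gamma$-invariant and tame, and satisfies (I). It satisfies (R), because $\sigma$ carries the divisor $j^*[j(\tau)]$ to $j^*[j(\tau)^\sigma]$. So some power of $L$ kills all the $F_l$. The matrix $(g_l\circ z)$ is holomorphic, and invertible outside a discrete subset of $\h$. Hence the same power of $L$ kills every $F\circ z$.

It follows that $F=\sum f_i(E_2^*)^i$ with $f_i$ holomorphic of weight $-2i$. The top coefficient $f_r$ is a constant multiple of $L^rF$. By descending induction, each $f_i$ grows at most exponentially at the cusps and is therefore weakly holomorphic. Thus $F=\sum h_i\xi^i$ with rational functions $h_i$ on $Y_\C$. For $\sigma\in\Aut(\C/K)$, property (R) for $F$ and for $\xi$ shows that $\sum h_i^\sigma\xi^i$ agrees with $F$ at the points with CM by $K$ and $j\ne0,1728$. These points are dense in $Y(\C)$. By the uniqueness of the expansion, $h_i^\sigma=h_i$. Hence $h_i\in K(Y)$.
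\end{proof}

When no denominators are allowed, only holomorphic functions remain.

\begin{cor}\label{HAUPT}
Let $F$ be a tame function on $\Gamma_0(N)\backslash\h$. Suppose that $F$ satisfies \emph{(R)} for every imaginary quadratic field, and that all its singular values are algebraic integers. Then $F$ is weakly holomorphic and defined over $\Q$. In particular, if $N=p$ is prime, $\Gamma_0(p)^*$ has genus zero and $F$ is invariant under it, then $F\in\Q[j_p^*]$.
\end{cor}

\begin{proof}
We use \eqref{traces} with the $g_l$ defined over $\Q$. The functions $F_l$ then satisfy the same hypotheses, so it is enough to prove holomorphy for $N=1$. Theorem \ref{MAIN}, applied to two different fields, shows in any level that $F=\sum_{i\le r}f_i(E_2^*)^i$ with the $f_i$ defined over $\Q$. For $N=1$ write $f_i^6\Delta^i=R_i(j)$ with $R_i\in\Q[X]$. Suppose that $r\ge1$ and $R_r\ne0$.

Let $\ell$ be a large prime. Then all $R_i$ are $\ell$-integral and $R_r$ is nonzero modulo $\ell$. By Deuring \cite{Deuring}, the number of supersingular invariants in $\mathbb{F}_\ell$ is at least half the class number of $\Q(\sqrt{-\ell})$, and this tends to infinity with $\ell$. So there is a supersingular curve over $\mathbb{F}_\ell$ whose invariant is not a root of $R_r$. Its Frobenius endomorphism has square $-\ell$.

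By Deuring's lifting theorem, this curve and its Frobenius are the reduction of a pair $(E,\alpha)$ over $\bar\Q$ at a valuation $v$ with $v(\ell)=1$. For a N\'eron differential $\omega$ we have $v(f_i(E,\omega))\ge0$, with equality for $i=r$. By Lemma \ref{Etwo} (ii), the value of $F$ at $E$ has valuation $-r/2$. This contradicts integrality, so $F=f_0$. The last assertion follows because $\Gamma_0(p)^*$ has only one cusp.
\end{proof}

\begin{Exm}
Let $F\ne0$ be a tame eigenfunction of the hyperbolic Laplacian. If $L^{r+1}F=0\ne L^rF$, then $L^rF$ is holomorphic of weight $-2r$, and the eigenvalue of $F$ is $-r(r+1)$. So for any other eigenvalue, no nonzero multiple of $F$ is arithmetic for any field $K$. Likewise, a nearly holomorphic modular function of polynomial growth is constant, because its top coefficient is a holomorphic modular form of weight $-2r$. Hence no nonconstant tame function of polynomial growth is arithmetic. This applies to all polynomials in Maass cusp forms and real analytic Eisenstein series.
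\end{Exm}

\begin{rmk}
Condition (R) cannot be replaced by the integrality of the class polynomials or of the traces. The function $\overline{j(\tau)}$ has the same class polynomials as $j$, and its singular values lie in the same ring class fields, but it is not nearly holomorphic.
\end{rmk}

\section{Siegel modular forms}

Let $\h_n$ be the Siegel half space of degree $n$. Let $\Phi$ be a $C^\infty$ function on it which transforms under $Sp_{2n}(\Z)$ like a modular form of weight $k\ge0$. We assume that $\Phi$ has \emph{uniform moderate growth}: there is a $c$ such that each left invariant derivative of the lift $\tilde\Phi$ to $Sp_{2n}(\R)$ is $O(\|g\|^c)$. Following Shimura, we call $\Phi$ nearly holomorphic if it is a polynomial in the entries of $W=(\operatorname{Im}Z)^{-1}$ with holomorphic coefficients.

We view $\Phi$ as a function of pairs $(A,\omega)$, where $A$ is a principally polarized abelian variety of dimension $n$ and $\omega$ is a nonzero invariant $n$-form. It is homogeneous of degree $-k$ in $\omega$, and
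$$\Phi\bigl(\C^n/(\Z^n+Z\Z^n),\ (2\pi i)^ndz_1\wedge\dots\wedge dz_n\bigr)=\Phi(Z).$$
For $A$ of CM type, a \emph{N\'eron form} is a generator of the invariant $n$-forms on the abelian scheme over $\bar\Z$ which extends $A$.

\begin{thm}\label{SIEGEL}
Let $\Phi$ be as above, and let $c,C$ be positive integers. Suppose that the following holds whenever $E_0$ is an elliptic curve with endomorphism ring $\mathcal O_K$, $\psi:E_0^n\to A$ is an isogeny to a principally polarized abelian variety, and $\omega$ is a N\'eron form on $A$:
$$\Phi(A^\sigma,\omega^\sigma)=\Phi(A,\omega)^\sigma\quad(\sigma\in\Aut(\C/K)),\qquad c\,(\deg\psi)^C\,\Phi(A,\omega)\in\bar\Z .$$
Then $\Phi$ is nearly holomorphic, of degree at most $nk/2$ in $W$.
\end{thm}

\begin{proof}
We may assume that $nk$ is even, since otherwise $\Phi=0$. Put $r=nk/2+1$. Let $S$ and $B$ be rational symmetric matrices with $S>0$. We first show that
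\begin{equation}\label{curve}
L^r\bigl(\Phi(\tau S+B)\bigr)=0 .
\end{equation}

Choose a positive integer $N$ such that $NS^{-1}$ and $NBS^{-1}$ are integral. Multiplication by $N$ on $\C^n$ is an isogeny from $(\C/(\Z+\Z\tau))^n$ to the abelian variety with period matrix $\tau S+B$. Its kernel lies in the $M$-torsion for some $M\ge3$, and has constant coordinates with respect to the basis $1/M,\tau/M$. The principal polarization pulls back to the polarization given by the integral matrix $N^2S^{-1}$.

Let $Y$ be the connected modular curve of full level $M$ over $K(e^{2\pi i/M})$, regarded as a curve over $K$. By the description just given, the construction is algebraic over $Y$. It attaches to each point $P$, with elliptic curve $E$, an isogeny $\psi_P:E^n\to A_P$ of fixed degree to a principally polarized abelian variety, compatibly with $\Aut(\C/K)$. For a differential $\omega$ on $E$, let $\omega_P$ be the form on $A_P$ whose pullback is the exterior product of $n$ copies of $\omega$. Then $\phi(P,\omega)=\Phi(A_P,\omega_P)$ is a smooth form of weight $nk$ on $Y$. On one sheet it equals $N^{nk}\Phi(\tau S+B)$.

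On every sheet, the polarized real Hodge structure of $A_P$ is the sum of $n$ copies of that of $E$. So $\tilde\phi(g)$ is a constant multiple of $\tilde\Phi(g_0\,\iota(g))$, where $g_0\in Sp_{2n}(\R)$ depends only on the sheet and $\iota$ is the diagonal embedding of $SL_2(\R)$. Hence $\phi$ and its derivatives grow polynomially at all cusps.

Let $F$ be the product of $\phi$ with a monomial of weight $-nk$ in $E_4,E_6,\Delta^{-1}$. It is tame and satisfies (R). If $E$ has CM by $K$ with conductor $\cond$, there is an isogeny $E_0\to E$ of degree $\cond$ with $\operatorname{End}E_0=\mathcal O_K$. This gives an isogeny $E_0^n\to A_P$ of degree $\cond^n\deg\psi_P$. If $\omega$ is a N\'eron differential, then $\lambda\omega_P$ is a N\'eron form for some $\lambda\in\bar\Z$, and $\phi(P,\omega)=\lambda^k\Phi(A_P,\lambda\omega_P)$. So $F$ satisfies (I).

By Theorem \ref{MAIN}, $\phi$ is nearly holomorphic. If $L^{e+1}\phi=0\ne L^e\phi$, then $L^e\phi$ is a nonzero holomorphic modular form of weight $nk-2e$, holomorphic at the cusps. Thus $e\le nk/2$, and \eqref{curve} follows.

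For a complex symmetric matrix $U$, let $L_U$ be the complex vector field on $\h_n$ with $L_UZ=0$ and $L_UW=U$. These vector fields commute and span the antiholomorphic tangent spaces. By \cite{Sh00} \S 13, it suffices to prove that for every $Z$ the polynomial
$$p_Z(U)=(L_U^r\Phi)(Z)$$
vanishes identically. The map $\tau\mapsto\tau S+B$ carries $L$ to $L_{S^{-1}}$, and on its image $W=S^{-1}/y$. These images are dense in $\h_n$, so \eqref{curve} gives
\begin{equation}\label{onedir}
p_Z(W(Z))=0\qquad\text{for all }Z\in\h_n .
\end{equation}

Let $R$ be an integral symmetric matrix, and put $J=Z+R$ and $Z'=-J^{-1}$. Then
$$\Phi(Z')=(\det J)^k\,\Phi(Z),\qquad W(Z')=JW(Z)J-2iJ .$$
The second formula shows that $Z\mapsto Z'$ carries $L_U$ to $L_{JUJ}$. As $J$ is holomorphic in $Z$, we obtain $p_{Z'}(JUJ)=(\det J)^kp_Z(U)$. Now \eqref{onedir} at $Z'$ becomes
$$p_Z\bigl(W(Z)-2i(Z+R)^{-1}\bigr)=0 .$$
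As $R$ varies, these arguments are Zariski dense in the space of symmetric matrices. Hence $p_Z=0$.
\end{proof}

\section{Finite smoothness and large denominators}

We now show that the smoothness and the bound on the denominators in Theorem \ref{MAIN} are both needed in full.

\begin{thm}\label{SHARP}
Let $r$ be a positive integer or $\infty$. Let $D(d)$ be positive integers such that $\sum_d d^{s+2}/D(d)$ converges for every integer $s\le r$. Then there is a nonconstant $\Gamma$-invariant function $F$ of class $C^r$ on $\h$ with the following properties.
\par\noindent
\emph{(i)} $\|F\|_s<\infty$ for every integer $s$ with $0\le s\le r$.
\par\noindent
\emph{(ii)} $F$ satisfies \emph{(R)} for every imaginary quadratic field.
\par\noindent
\emph{(iii)} $D(d)F(\tau)$ is an algebraic integer for every CM point $\tau$ of discriminant $-d$.
\end{thm}

\begin{proof}
Let $H$ be the ring class field of discriminant $-d$, and let $h\le d$ be its degree over $K=\Q(\sqrt{-d})$. After the choice of a base point, the $\Gamma$-classes of CM points of discriminant $-d$ correspond to the $K$-embeddings of $H$ in $\C$. Conditions (ii) and (iii) at these points say that the vector of values lies in the lattice $D(d)^{-1}\mathcal O_H\subset\C^h$.

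By the conductor-discriminant formula, $|\operatorname{disc}H|\le d^h$. So each nonzero element of the inverse different has a conjugate of absolute value at least $d^{-1/2}$. Up to complex conjugation and a factor $2$, the inverse different is the dual lattice of $\mathcal O_H$. In real dimension $2h$, the covering radius of a lattice times the minimum of its dual is at most $h$ \cite{Ban}. Hence every vector in $\C^h$ lies within $d^2/D(d)$ of $D(d)^{-1}\mathcal O_H$.

The hyperbolic distance $\rho$ between the points of the forms $[a,b,c]$ and $[a',b',c']$, of discriminants $-d$ and $-d'$, satisfies
$$\cosh\rho=\frac{2ac'+2a'c-bb'}{\sqrt{dd'}} .$$
So $\sinh\rho\ge1/d$ if the points are distinct and $d'\le d$. Fix a smooth function $\chi:\R\to[0,1]$ supported in $(-1,1)$ with $\chi(0)=1$. As $\zeta$ runs over the points of discriminant $-d$, the functions
$$\chi_\zeta(\tau)=\chi\bigl(9d^2\sinh^2\rho(\tau,\zeta)\bigr)$$
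have disjoint supports and vanish at the CM points of smaller absolute discriminant. They satisfy $\|\chi_\zeta\|_s\ll_s d^s$.

We start from a smooth $\Gamma$-invariant function $F_0$ with compact support modulo $\Gamma$, and treat the discriminants in order of increasing $d$. At step $d$ we add a $\Gamma$-invariant function $\sum_\zeta\varepsilon_\zeta\chi_\zeta$ with $|\varepsilon_\zeta|\le d^2/D(d)$, chosen to move the vector of values into $D(d)^{-1}\mathcal O_H$. This does not change the values arranged earlier. The correction has norm $\|\cdot\|_s\ll_s d^{s+2}/D(d)$. So the process converges to a function $F$ with (i), (ii) and (iii). Finally $\sup|F-F_0|\le\sum_d d^2/D(d)$ whatever $F_0$ is, so $F$ is nonconstant if $\sup|F_0|$ is large enough.
\end{proof}

\begin{Exm}
The function $F$ of Theorem \ref{SHARP} is bounded and nonconstant, so it is not nearly holomorphic. For finite $r$ we can take $D(d)=d^{r+4}$. This gives a function of class $C^r$ which satisfies (R) and (I) for all imaginary quadratic fields at once. If instead $D(d)$ grows faster than every power of $d$, however slowly, we obtain a tame function which satisfies (R) and whose denominators divide $D(d)$.
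\end{Exm}

\end{document}
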